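\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\MC}{{\rm MC}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title[Rigid systems with dense monodromy]{The ranks of rigid non-cohomologically rigid local systems with infinite monodromy}
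\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks in which a rigid local system with infinite monodromy on a smooth complex projective variety can fail to be cohomologically rigid. This happens in every rank $r\ge 3$, already on a surface and with monodromy Zariski dense in $SL_r$. It does not happen in rank $2$.
\end{abstract}
\maketitle

\section{Introduction}
By \cite[Theorem~1.1]{EG18}, Simpson's integrality conjecture for rigid local systems holds for those which are cohomologically rigid. We recall the two notions on a smooth complex projective variety $X$. An irreducible complex local system $\bL$ of rank $r$ with torsion determinant is \emph{rigid} if it is an isolated point of the Betti moduli space $M_B(X,r,\det(\bL))$. It is \emph{cohomologically rigid} if the tangent space $H^1(X,\End^0(\bL))$ at this point vanishes, where $\End^0$ stands for the endomorphisms of trace zero.

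De Jong, Esnault and Groechenig \cite{dJEG22} showed, starting from a group studied by Lubotzky and Magid \cite{LM85}, that the two notions differ in every even rank. Their examples have finite monodromy. Petrov's variant \cite[Remark~4.3]{dJEG22} has infinite monodromy, but it is an exterior product whose tangent vectors come from the factor with finite monodromy. Klevdal and Patrikis \cite{KP22} extended the integrality theorem to local systems which are cohomologically rigid in a reductive group, and Esnault \cite{Esn23} and Litt \cite[Question~5.3.7]{Lit24} raised the question whether a rigid local system can fail to be cohomologically rigid in the Zariski closure of its own monodromy group. In this note we find all the ranks in which it can.

\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[i)] For every $r\ge 3$ there are a smooth complex projective surface $X_r$ and a rigid local system $\bL_r$ of rank $r$ on $X_r$ whose monodromy group is a Zariski dense subgroup of $SL_r(\C)$, such that
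$$\dim H^1(X_r,\End^0(\bL_r))=2.$$
\item[ii)] On a smooth complex projective variety, an irreducible rigid local system of rank $2$ with torsion determinant and infinite monodromy is cohomologically rigid.
\end{itemize}
\end{thm}

Together with the rank $2$ example of \cite{dJEG22}, this gives rigid non-cohomologically rigid local systems on smooth projective varieties in all ranks $r\ge 2$, odd or even. Their monodromy can be infinite if and only if $r\ge 3$, and these are exactly the ranks in which Litt's question has a positive answer on projective varieties.

For i) we start, as \cite{dJEG22} does in rank $2$, from a dihedral local system whose first order deformations are all obstructed. Ours lives on a family of punctured lines (Section~\ref{sec:dih}), and we apply Katz's middle convolution \cite{Kat96} to it fibre by fibre (Section~\ref{sec:mc}). That convolution commutes with the braid group action is due to Dettweiler and Reiter \cite{DR00}. Using it to pass between finite groups and finite braid orbits with dense monodromy is a known method, see for instance \cite{LLL23}. In general convolution creates unipotent monodromy at infinity, which rules out a projective example. The main point is to choose the family so that this does not occur, even in rank $3$. Serre's construction, used as in \cite{dJEG22}, then yields $X_r$ (Section~\ref{sec:proj}). Part ii) rests on the rank $2$ theory of Corlette and Simpson \cite{CS08} and on the Hodge index theorem (Section~\ref{sec:two}).

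\section{A dihedral local system on a family of punctured lines}\label{sec:dih}

Let $r\ge 3$. We define integers $k\ge 0$ and $m$ by
$$r=2k+3,\ m=2k+1\ \ (r \text{ odd}),\qquad r=2k+4,\ m=2k+3\ \ (r\text{ even}).$$
We choose a prime $p>4r$ and put $\zeta=\exp(2\pi\sqrt{-1}/p)$. Thus $m$ is odd, $p>4m$ and $p>8k+8$.

For $\lambda\in\C^*$ and an invertible function $f$, we write $\bK_\lambda(f)$ for the pull-back by $f$ of the rank $1$ local system on $\G_m$ with monodromy $\lambda$. Let $\Delta$ be a small disc. A \emph{loop at infinity} of a smooth variety $U$ is the image of a generator of $\pi_1(\Delta^*)$ by a holomorphic map $\Delta^*\to U$ which is meromorphic at $0$. A representation of $\pi_1(U)$ has \emph{finite monodromies at infinity} if it sends every such loop to an element of finite order.

On $\G_m$ with coordinate $\kappa$ we consider the functions
$$c=\kappa^2,\quad s=\kappa-\kappa^{-1},\quad t=\kappa+\kappa^{-1},\qquad (x_1,\ldots,x_n)=(s,-s,t,-t,1,2,\ldots,k),$$
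where $n=k+4$. Note that $t^2-s^2=4$. Let $B\subset\G_m$ be the open set on which the $x_j$ are pairwise distinct. In particular $c\neq\pm1$ on $B$. We shall replace $B$ by a connected finite \'etale cover without changing the notation. We put
\begin{gather*}
U=\{(b,x)\in B\times\A^1 : x\neq x_1(b),\ldots,x_n(b)\},\\
\sE=\{(b,x,u)\in B\times \A^1\times\G_m : x^2=c+c^{-1}-u-u^{-1}\},
\end{gather*}
and we denote by $U_0$ and $E_0$ the fibres over a base point of $B$. The fibres of $\sE\to B$ are the elliptic curves $(ux)^2=-u(u-c)(u-c^{-1})$ with the two points $u=0,\infty$ removed. This family is not isotrivial. The projection $\pi:\sE\to B\times\A^1$ is a double cover, branched along $x=\pm s,\pm t$, with involution $\iota(u)=u^{-1}$.

The invertible functions $\alpha=u/c$ and $\beta=\iota^*\alpha=1/(uc)$ satisfy
$$\alpha\beta=c^{-2},\qquad (1-\alpha)(1-\beta)=x^2/c.$$
So $1-\alpha$ and $1-\beta$ have no common zero and their divisors are even. Hence $\alpha^{1/p}$, $\beta^{1/p}$, $(1-\alpha)^{1/2}$ and $(1-\beta)^{1/2}$ are regular functions on a finite \'etale cover of $\sE$. Let $C$ be the smooth projective curve with affine equation $z^2=1-w^p$. The form $p\,w^{2m-1}dw/z$ is holomorphic on $C$ since $p>4m$. Its pull-back by $(w,z)=(\alpha^{1/p},(1-\alpha)^{1/2})$ is
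$$\omega=\alpha^{2m/p}(1-\alpha)^{-1/2}\,\frac{d\alpha}{\alpha}.$$
We view $\omega$ as a closed holomorphic $1$-form on $\sE$ with values in the rank $1$ local system $\bN$ spanned by the branches of $\alpha^{-2m/p}(1-\alpha)^{1/2}$. If $u$ and $1-\alpha$ have winding numbers $d$ and $d'$ along a loop in a fibre of $\sE\to B$, the monodromy of $\bN$ along this loop is
\begin{equation}\label{eq:N}
\zeta^{-2md}(-1)^{d'}.
\end{equation}
In particular it is $\zeta^{-4m}$ around $u=0$ and $\zeta^{4m}$ around $u=\infty$.

The loop around $u=0$ is part of a basis of $H_1(E_0,\Z)\cong\Z^3$. Therefore $\bN|_{E_0}$ has a square root $\bS_0$ with monodromies $\zeta^{\mp 2m}$ around the two punctures. It has finite order. As $E_0/\iota=\A^1$, the involution acts by $-1$ on $H_1(E_0,\Z)$, so $\bS_0\otimes\iota^*\bS_0^{-1}\cong\bN|_{E_0}$. Since $\pi_1(B)$ is free, $\pi_1(\sE)=\pi_1(E_0)\rtimes\pi_1(B)$. After a finite \'etale cover of $B$, the character $\bS_0$ is fixed by $\pi_1(B)$, and so extends to a local system $\bS$ of finite order on $\sE$. Then $\bS\otimes\iota^*\bS^{-1}\otimes \bN^{-1}$ comes from a character of finite order of $\pi_1(B)$. After a further cover we have
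\begin{equation}\label{eq:S}
\bS\otimes\iota^*\bS^{-1}\cong\bN \ \text{ on } \sE,\qquad \bS^{\otimes 2}\cong\bN\ \text{ on each fibre of }\sE\to B.
\end{equation}
From now on $B$ is fixed. We define $\bW=\pi_*\bS$ on the complement of the branch locus, and
$$\bF=\bW\otimes\bK_{\zeta^4}\big((x-1)\cdots(x-k)\big)\quad\text{on } U.$$
This local system has rank $2$ and finite monodromy. It is irreducible on $U_0$ because $\bS_0\not\cong\iota^*\bS_0$.

\begin{lem}\label{lem:eigen}
The eigenvalues $\mu$ of the monodromy of $\bW$ along a loop in the $x$-line over a point of $B$ are as follows.
\begin{itemize}
\item[a)] Around one branch point they are $1,-1$. Along a large circle they are $\zeta^{2m},\zeta^{-2m}$.
\item[b)] Along a fixed small circle centred at $0$, for $c$ close enough to $1$ or $-1$, we have $\mu^2=-1$.
\item[c)] For $|c+c^{-1}|>3$, the curve $|x^2-c-c^{-1}|=3$ consists of two loops, each enclosing two branch points. Along either of them $\mu^4=\zeta^{\pm4m}$.
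\end{itemize}
\end{lem}
\begin{proof}
Part a) follows from the definition of $\bS_0$. For $c=\pm1$ the equation of the fibre is $x^2=-(u-c)^2/u$. A small circle lifts to two loops with $d=0$ and $d'=1$, and this persists for $c$ close to $\pm1$. In c), each of the two loops maps bijectively to the circle $|u+u^{-1}|=3$, which encloses the critical values $\pm2$ of $u+u^{-1}$. So it lifts to two loops with $d=\pm1$. In both cases we conclude by \eqref{eq:N} and \eqref{eq:S}.
\end{proof}

Let $\bH$ be a local system on $U$ which is irreducible on $U_0$. We write $H^1_{\rm par}(U_0,-)$ for the space of classes which vanish on the loops around the $n+1$ punctures $x_1,\ldots,x_n,\infty$, and
$$T(\bH)\subset H^1(U,\End^0(\bH))$$
for the preimage of $H^1_{\rm par}(U_0,\End^0(\bH))$. As $H^0(U_0,\End^0(\bH))=0$, restriction is an injection
\begin{equation}\label{eq:inj}
T(\bH)\hookrightarrow H^1_{\rm par}(U_0,\End^0(\bH))^{\pi_1(B)}.
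\end{equation}
For $v\in T(\bH)$, let $\bH_v$ be the corresponding deformation of $\bH$ over $\C[\epsilon]$, where $\epsilon^2=0$.

\begin{prop}\label{prop:T}
The space $T(\bF)$ has dimension $2$. For $v\in T(\bF)$, the local system $\bF_v$ has finite monodromies at infinity. If $v\neq0$, then $[v,v]\neq0$ in $H^2(U,\End^0(\bF))$.
\end{prop}
\begin{proof}
By \eqref{eq:S} we have $\End^0(\bF)=(\pi_*\C/\C)\oplus\pi_*\bN$ on $U$. Hence
$$H^1_{\rm par}(U_0,\End^0(\bF))=H^1(\bar E_0,\C)\oplus H^1(E_0,\bN),$$
where $\bar E_0$ is the compact elliptic curve. The first summand has no $\pi_1(B)$-invariants, as the family is not isotrivial. The second has dimension $-\chi(E_0)=2$. By \eqref{eq:inj}, $\dim T(\bF)\le2$.

Since $\bN$ is unitary and $\iota^*\bN\cong\bN^{-1}$, the complex conjugate of $\iota^*\omega$ is $\bN$-valued. For $(a,a')\in\C^2$, the closed $\bN$-valued form
$$\eta=a\,\omega+a'\,\overline{\iota^*\omega}$$
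defines a class $v\in H^1(U,\pi_*\bN)\subset H^1(U,\End^0(\bF))$. Choose a connected finite \'etale cover $\tilde U$ of $\pi^{-1}(U)$ on which $\bS$, $\iota^*\bS$ and $\bF$ are trivial and on which the two maps to $C$ attached to $\alpha$ and $\beta$ are defined. Let $S$ be a smooth projective compactification of $\tilde U$ to which these two maps extend. Then $\omega$ and $\iota^*\omega$ extend to holomorphic forms on $S$, and the pull-back of $v$ to $\tilde U$ is the class of the matrix
$$\begin{pmatrix}0&\eta\\ \iota^*\eta&0\end{pmatrix}$$
of closed forms on $S$. Thus the pull-back of $\bF_v$ extends to $S$. A power of any loop at infinity of $U$ lifts to a loop in $\tilde U$ which is contractible in $S$. So $\bF_v$ has finite monodromies at infinity. As a finite group has no $H^1$ with complex coefficients, it follows that $v\in T(\bF)$.

Assume $[v,v]=0$. Then the class of $\eta\wedge\iota^*\eta$ lies in the kernel of $H^2(S,\C)\to H^2(\tilde U,\C)$. This kernel is spanned by classes of divisors, so it has type $(1,1)$. The components of type $(2,0)$ and $(0,2)$ of our class are
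$$a^2\,\omega\wedge\iota^*\omega\quad\text{and}\quad a'^2\,\overline{\iota^*\omega\wedge\omega}.$$
The holomorphic form $\omega\wedge\iota^*\omega$ is non-zero, since $\alpha$ and $\beta$ are algebraically independent. Hence $a=a'=0$. In particular $(a,a')\mapsto v$ is injective, and is therefore an isomorphism $\C^2\to T(\bF)$.
\end{proof}

We call a holomorphic family $(\bH_\tau)_{\tau\in\Delta}$ of local systems on $U$, or on $U_0$, \emph{admissible} if its members are irreducible on $U_0$ and the conjugacy classes of their monodromies around the $n+1$ punctures do not depend on $\tau$. The next lemma is the usual quadratic obstruction argument, compare \cite{GM88}.

\begin{lem}\label{lem:const}
Let $(\bH_\tau)$ be an admissible family on $U$ with $\bH_0|_{U_0}\cong\bF|_{U_0}$. Then $\bH_\tau|_{U_0}\cong\bF|_{U_0}$ for all $\tau$.
\end{lem}
\begin{proof}
By Schur's lemma $\bH_0$ is a twist of $\bF$ by a character of $\pi_1(B)$, so $\End^0(\bH_0)=\End^0(\bF)$. Let $\sigma_\tau:\pi_1(U)\to PGL_2(\C)$ be the projective monodromy of $\bH_\tau$. Suppose that it is constant modulo $\tau^N$ for some $N\ge1$, and write
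$$\sigma_\tau(g)=\exp\Big(\sum_{j\ge N}\tau^jv_j(g)\Big)\sigma_0(g).$$
By the Campbell--Hausdorff formula, $v_N$ is a cocycle and
$$v_{2N}(gh)-v_{2N}(g)-g\,v_{2N}(h)=\tfrac12[v_N(g),g\,v_N(h)].$$
So the class $v$ of $v_N$ satisfies $[v,v]=0$. If $g$ is a loop around a puncture of $U_0$, the curve $\sigma_\tau(g)$ stays in one conjugacy class, so its leading term $v_N(g)$ lies in the image of ${\rm Ad}\,\sigma_0(g)-1$. Thus $v\in T(\bF)$, and $v=0$ by Proposition~\ref{prop:T}. After a conjugation, $\sigma_\tau$ is then constant modulo $\tau^{N+1}$.

By induction, the function ${\rm tr}^2/\det$ takes a value independent of $\tau$ on each element of $\pi_1(U)$. On $\pi_1(U_0)$ the determinant does not depend on $\tau$, by admissibility. By continuity neither does the trace, and the trace determines an irreducible representation.
\end{proof}

\section{The middle convolution}\label{sec:mc}

Let $Z$ be the complement of the diagonal in $U\times_BU$, with points $(b,x,y)$ and projections $q_1=(b,x)$, $q_2=(b,y)$. The map $q_2$ is a topological fibre bundle whose fibres are punctured lines. For a local system $\bH$ on $U$ and $\lambda\in\C^*\setminus\{1\}$ we put
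$$\bH(\lambda)=q_1^*\bH\otimes\bK_\lambda(x-y),\qquad
\MC_\lambda(\bH)={\rm Im}\big(R^1q_{2!}\bH(\lambda)\to R^1q_{2*}\bH(\lambda)\big).$$
The restriction to $U_0$ of the local system $\MC_\lambda(\bH)$ is Katz's middle convolution of $\bH|_{U_0}$, see \cite[Theorem~1.1]{DR03}.

We use two standard properties, for which we refer to \cite[3.3 and Chapter~6]{Kat96}, \cite{DR00} and \cite[Theorem~2.4]{DR03}. Let $\bH$ be irreducible of rank $\ge2$ on $U_0$. Let $A_j$ be its monodromy around $x_j$, and $A$ its monodromy along a large circle, all loops being counterclockwise.
\begin{itemize}
\item[$(\star)$] On $U_0$, the local system $\MC_\lambda(\bH)$ is irreducible of rank
$$\sum_{j=1}^n{\rm rank}(A_j-1)-\dim{\rm Ker}(\lambda A-1),$$
and $\MC_{\lambda^{-1}}\MC_\lambda(\bH)\cong\bH$.
\item[$(\star\star)$] The conjugacy classes of the $n+1$ local monodromies of $\MC_\lambda(\bH)$ are determined by $\lambda$ and by those of $\bH$. The monodromy around $x_j$, acting on the quotient by its invariants, is conjugate to $\lambda$ times the action of $A_j$ on the quotient by the invariants of $A_j$.
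\end{itemize}

From now on $\lambda=\zeta^2$, and we define
$$\bV=\MC_\lambda(\bF).$$
For $\bF$, the eigenvalues of $\lambda A$ are $\zeta^{4k+2\pm2m}$. These are $1,\zeta^{8k+4}$ for $r$ odd, and $\zeta^{-4},\zeta^{8k+8}$ for $r$ even. As $\sum{\rm rank}(A_j-1)=2k+4$, the local system $\bV$ has rank $r$ and is irreducible on $U_0$. By $(\star\star)$ its monodromies around $x_1,\ldots,x_4$ are complex reflections with eigenvalue $-\zeta^2$. Those around $x_5,\ldots,x_n$ are semi-simple with eigenvalues $1$ and $\zeta^6$, so they have order $p$.

\begin{lem}\label{lem:family}
The operations $\MC_\lambda$ and $\MC_{\lambda^{-1}}$ send admissible families through $\bF$ and $\bV$ respectively to admissible families. For $v\in T(\bF)$, the local system $\MC_\lambda(\bF_v)$ is a deformation of $\bV$ over $\C[\epsilon]$, and the trace-free part of its class defines an isomorphism $T(\bF)\cong T(\bV)$.
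\end{lem}
\begin{proof}
Let $(\bH_\tau)$ be an admissible family. On a fibre of $q_2$, the monodromy of $\bH_\tau(\lambda^{\pm1})$ around $x=y$ is a scalar different from $1$. So its cohomology, with or without compact supports, is concentrated in degree $1$. These cohomologies are computed by bounded complexes of finite free $\mathcal O_\Delta$-modules. Hence they form vector bundles on $\Delta$ which commute with base change. The map between them has constant rank by $(\star)$. So its image is a subbundle and commutes with base change, including base change to $\C[\epsilon]$. With $(\star)$ and $(\star\star)$ this proves the first assertion, on $U$ as well as on $U_0$.

The irreducible local systems on $U_0$ with prescribed local conjugacy classes form a complex manifold, which locally carries a universal family and has tangent spaces $H^1_{\rm par}(U_0,\End^0)$. (The product map from the conjugacy classes to the matrices of the right determinant is a submersion at irreducible tuples.) By what precedes, $\MC_\lambda$ and $\MC_{\lambda^{-1}}$ are mutually inverse holomorphic maps between the manifolds containing $\bF|_{U_0}$ and $\bV|_{U_0}$.

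For $v\in T(\bF)$, the restriction $\bF_v|_{U_0}$ is the first order part of an admissible family on $U_0$. By base change, $\MC_\lambda(\bF_v)$ is a deformation of $\bV$ on $U$, and its class on $U_0$ is the image of $v|_{U_0}$ by the differential of $\MC_\lambda$. In view of \eqref{eq:inj} we obtain a linear injection $T(\bF)\to T(\bV)$. In the same way $T(\bV)$ injects into $T(\MC_{\lambda^{-1}}(\bV))$. The latter space is $T(\bF)$, because $\MC_{\lambda^{-1}}(\bV)$ is a twist of $\bF$ by $(\star)$ and Schur's lemma.
\end{proof}

The proof of the next lemma follows a classical pattern, compare \cite[Chapter~1]{Kat90}.

\begin{lem}\label{lem:dense}
The Zariski closure of the monodromy group of $\bV|_{U_0}$ contains $SL_r(\C)$.
\end{lem}
\begin{proof}
Let $R$ be the set of conjugates of the four reflections in the monodromy group, and let $H$ be the normal subgroup generated by $R$. By Clifford theory, $\C^r$ is a direct sum of irreducible $H$-modules which are conjugate to one another, hence all non-trivial. An element of $R$ acts non-trivially on only one summand. So the summands are pairwise non-isomorphic, and the monodromy group permutes them transitively. It is generated by $H$ and by elements of prime order $p>r$, none of which moves a summand. Thus $H$ is irreducible. It is primitive, since a reflection which moves a member of a system of imprimitivity has eigenvalue $-1$. The reflections in a finite primitive reflection group of rank $\ge2$ have order at most $5$ by \cite{ST54}. Ours have order $2p$, so $H$ is infinite. The Lie algebra $\mathfrak h$ of its Zariski closure is therefore non-zero, and it lies in $\mathfrak{sl}_r$ because $\det(H)$ is finite.

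Write $g\in R$ as $1-(1+\zeta^2)e_g$ with $e_g$ a projector of rank $1$. On the three eigenspaces of ${\rm ad}\,e_g$, the operator ${\rm Ad}\,g$ acts by the distinct scalars $1,-\zeta^{2},-\zeta^{-2}$. So ${\rm ad}\,e_g$ is a polynomial in ${\rm Ad}\,g$, and $e_g$ lies in the normalizer $\mathfrak n$ of $\mathfrak h$ in $\mathfrak{gl}_r$. Hence $\mathfrak n$ acts irreducibly on $\C^r$. Fix $g$, and let $\ell$ and $\ell'$ be the image and the kernel of $e_g$. Then $\mathfrak n=\mathfrak n_-\oplus\mathfrak n_0\oplus\mathfrak n_+$, where $\mathfrak n_-\subset{\rm Hom}(\ell,\ell')$, $\mathfrak n_+\subset{\rm Hom}(\ell',\ell)$, and $\mathfrak n_0$ preserves $\ell$ and $\ell'$. The $\mathfrak n$-module generated by $\ell$ is $\ell+\mathfrak n_-\ell$. So $\mathfrak n_-={\rm Hom}(\ell,\ell')$, and dually $\mathfrak n_+={\rm Hom}(\ell',\ell)$. These two spaces generate $\mathfrak{sl}_r$. Thus $\mathfrak h$ is a non-zero ideal of $\mathfrak{sl}_r$, and $\mathfrak h=\mathfrak{sl}_r$.
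\end{proof}

\begin{prop}\label{prop:finite}
For all $v\in T(\bF)$, the local system $\MC_\lambda(\bF_v)$ has finite monodromies at infinity. In particular so does $\bV$.
\end{prop}
\begin{proof}
Let $\tau\mapsto(b(\tau),y(\tau))$ be a map $\Delta^*\to U$ which is meromorphic at $0$. We put $x_0=y$ and regard $x_0,\ldots,x_n$ as distinct meromorphic functions of $\tau$. A \emph{cluster} is a subset of $\{0,\ldots,n\}$ of the form
$$I=\{j:\ord(x_j-x_i)\ge e\},\qquad 2\le|I|\le n,$$
for some index $i$ and some $e\in\Z$. For small $\tau$, the circle $\delta_I$ given by $|x-x_i(\tau)|=|\tau|^{e-1/2}$ encloses exactly the points $x_j(\tau)$ with $j\in I$. These circles are the vanishing cycles of the stable model of the pointed line $(\P^1;x_0,\ldots,x_n,\infty)$.

\begin{claim}\label{claim:cluster}
The monodromy of $\bF(\lambda)$ along $\delta_I$ does not have the eigenvalue $1$.
\end{claim}
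\begin{proof}
Put $J=I\cap\{1,2,3,4\}$ and $h=|I\cap\{0\}|+2\,|I\cap\{5,\ldots,n\}|$, so that $0\le h\le 2k+1$. The eigenvalues are $\zeta^{2h}\mu$, where $\mu$ is an eigenvalue of $\bW$ along $\delta_I$.

If $|J|\le1$, then $h>0$ and $\mu=\pm1$, so $\zeta^{2h}\mu\neq1$.

If $|J|=4$, then $h\le2k<m$ because $|I|\le n$. By Lemma~\ref{lem:eigen}~a) the eigenvalues are $\zeta^{2(h\pm m)}$, and $0<|h\pm m|<p$.

A disc for the valuation $\ord$ which contains two opposite elements is stable under $x\mapsto-x$. Hence $|J|\neq3$, and two cases with $|J|=2$ remain.

Suppose that the two branch points are opposite, say $\pm s$. Then $\ord(s)>\ord(t)$. From $t^2-s^2=4$ we get $\ord(t)=0$, $s\to0$ and $c\to1$. In the complement of the branch points, $\delta_I$ is homotopic to the circle of Lemma~\ref{lem:eigen}~b). So $\mu^2=-1$ and $\zeta^{2h}\mu\neq1$. The pair $\pm t$ is treated in the same way, with $c\to-1$.

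Otherwise the two points are $s$ and $t$, up to signs. Then $\ord(t-s)>\ord(t+s)$ and $(t-s)(t+s)=4$, so $s\to\infty$ and $c+c^{-1}\to\infty$. The loop of Lemma~\ref{lem:eigen}~c) around these two points has diameter $O(|s|^{-1})=O(|t-s|)$. It lies inside $\delta_I$ and is homotopic to it in the complement of the branch points. Thus $(\zeta^{2h}\mu)^4=\zeta^{4(2h\pm m)}$. This is not $1$, since $2h\pm m$ is odd and $|2h\pm m|\le6k+5<p$.
\end{proof}

Let $I$ be a cluster or the whole set $\{0,\ldots,n\}$. Choose $i\in I$, let $d$ be the minimum of $\ord(x_j-x_i)$ for $j\in I$, and put $\xi=(x-x_i)/\tau^d$. Let $P_I$ be a large disc in the $\xi$-line, minus small discs around the limit positions of the points $x_j$, $j\in I$. After shrinking $\Delta$, the map
\begin{equation}\label{eq:piece}
P_I\times\Delta^*\to Z,\qquad(\xi,\tau)\mapsto\big(b(\tau),\,x_i(\tau)+\tau^d\xi,\,y(\tau)\big)
\end{equation}
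embeds $P_I$ in the fibre $Z_\tau$ of $q_2$ for each $\tau\in\Delta^*$. Up to homotopy, $Z_\tau$ is the union of the $P_I$, joined by annuli around the circles $\delta_I$. By Claim~\ref{claim:cluster} we have $H^0(\delta_I,\bF_v(\lambda))=0$. The Mayer--Vietoris sequence shows that
$$H^1(Z_\tau,\bF_v(\lambda))\to\bigoplus_IH^1(P_I\times\{\tau\},\bF_v(\lambda))$$
is an injection of local systems on $\Delta^*$. The monodromy on a summand on the right is induced by the automorphism of $\bF_v(\lambda)|_{P_I}$ given by the central loop in $\{\xi\}\times\Delta^*$. By \eqref{eq:piece} this is a loop at infinity of $Z$. So the automorphism has finite order, by Proposition~\ref{prop:T} and because $\lambda$ is a root of unity. As the stalk of $\MC_\lambda(\bF_v)$ is a subspace of $H^1(Z_\tau,\bF_v(\lambda))$, the proposition follows.
\end{proof}

\section{A rigid system with dense monodromy on a smooth projective surface}\label{sec:proj}

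Let $\bar\rho:\pi_1(U)\to PGL_r(\C)$ be the projective monodromy of $\bV$, let $\bar\Gamma$ be its image, and let $\Gamma\subset SL_r(\C)$ be the preimage of $\bar\Gamma$. By Lemma~\ref{lem:dense}, $\Gamma$ is Zariski dense. By Selberg's lemma it has a torsion-free normal subgroup $\Gamma'$ of finite index. We put $G=\Gamma/\Gamma'$ and $\bar G=G/\mu_r$, so that
$$\Gamma=\bar\Gamma\times_{\bar G}G.$$
Let $U'\to U$ be the Galois cover with group $\bar G$ defined by $\bar\rho$, and let $Y$ be a smooth projective $\bar G$-equivariant compactification of $U'$. The kernel $K$ of $\pi_1(U')\to\pi_1(Y)$ is normal in $\pi_1(U)$ and is generated by loops at infinity. We put $\Pi=\pi_1(U)/K$.

\begin{lem}\label{lem:Pi}
The loops at infinity of $U$ have finite order in $\Pi$. The representation $\bar\rho$ factors through $\Pi$, and so does every lift of $\bar\rho$ to $PGL_r(\C[\epsilon])$ with finite monodromies at infinity.
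\end{lem}
\begin{proof}
After a ramified base change, a meromorphic map $\Delta^*\to U$ lifts to $U'$ and extends to a map $\Delta\to Y$. This proves the first assertion. The group $\bar\rho(\pi_1(U'))\cong\Gamma'$ is torsion-free, so $\bar\rho$ kills the generators of $K$ by Proposition~\ref{prop:finite}. So does the lift, as the kernel of $PGL_r(\C[\epsilon])\to PGL_r(\C)$ is torsion-free.
\end{proof}

By \cite[Prop.~15]{Ser58}, the group $G$ acts freely on some simply connected smooth projective variety $P$. The quotient $(Y\times P)/G$ by the diagonal action is smooth and projective. Its open subset $(U'\times P)/G$ has fundamental group $\pi_1(U)\times_{\bar G}G$, and passing to the compactification kills exactly $K$. Let $X_r\subset(Y\times P)/G$ be a smooth surface cut out by general very ample divisors. By the Lefschetz theorem
$$\pi_1(X_r)=\Pi\times_{\bar G}G,\qquad 1\to\mu_r\to\pi_1(X_r)\to\Pi\to1.$$
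We define $\bL_r$ by the surjection
$$\rho=(\bar\rho,{\rm id}):\pi_1(X_r)\to\bar\Gamma\times_{\bar G}G=\Gamma\subset SL_r(\C).$$
Its monodromy is Zariski dense, and $\mu_r$ acts by scalars. The next two propositions prove Theorem~\ref{thm:main}~i).

\begin{prop}\label{prop:rig}
The local system $\bL_r$ is rigid.
\end{prop}
\begin{proof}
It is enough to show that a holomorphic family $\rho_\tau:\pi_1(X_r)\to SL_r(\C)$, $\tau\in\Delta$, with $\rho_0=\rho$ has constant traces. The finite group $\mu_r$ acts by the same scalars for all $\tau$. So we obtain a family of projective representations of $\Pi$, hence of $\pi_1(U)$. Since $GL_r\to PGL_r\times\G_m$ is a finite \'etale cover, this family lifts uniquely to a holomorphic family $(\bV_\tau)$ of local systems on $U$ with $\bV_0=\bV$ and $\det(\bV_\tau)=\det(\bV)$.

By Lemma~\ref{lem:Pi}, a fixed power of the loop around a puncture of $U_0$ acts on $\bV_\tau$ by a scalar. This scalar is constant because the determinant is. So the loop acts semi-simply with constant eigenvalues, and $(\bV_\tau)$ is admissible after shrinking $\Delta$. By Lemma~\ref{lem:family} and $(\star)$, Lemma~\ref{lem:const} applies to the family $\MC_{\lambda^{-1}}(\bV_\tau)$. Therefore, on $U_0$,
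$$\bV_\tau\cong\MC_\lambda\MC_{\lambda^{-1}}(\bV_\tau)\cong\MC_\lambda(\bF)=\bV.$$
By Schur's lemma, $\bV_\tau$ is a twist of $\bV$ on $U$. Hence $({\rm tr}\,\rho_\tau(g))^r=({\rm tr}\,\rho(g))^r$ for all $g\in\pi_1(X_r)$, and the traces are constant by continuity.
\end{proof}

\begin{prop}\label{prop:notcoh}
We have $H^1(X_r,\End^0(\bL_r))\cong T(\bV)\cong\C^2$. In particular $\bL_r$ is not cohomologically rigid.
\end{prop}
\begin{proof}
As $\mu_r$ is finite,
$$H^1(X_r,\End^0(\bL_r))=H^1(\Pi,\End^0(\bV))\subset H^1(U,\End^0(\bV)).$$
This subspace is contained in $T(\bV)$, because the loops around the punctures of $U_0$ have finite order in $\Pi$. Conversely, by Lemma~\ref{lem:family} a class in $T(\bV)$ is represented by the projective monodromy of $\MC_\lambda(\bF_v)$ for some $v\in T(\bF)$. This representation factors through $\Pi$ by Proposition~\ref{prop:finite} and Lemma~\ref{lem:Pi}. Finally $T(\bV)\cong T(\bF)$ has dimension $2$ by Proposition~\ref{prop:T}.
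\end{proof}

\begin{rmk}
For $r=3$ we may take $p=13$. The monodromy group of $\bV$ on $U_0=\A^1\setminus\{\pm s,\pm t\}$ is then generated by four reflections of order $26$. For every $r$, the local system $\bV$ occurs in the cohomology of a family of curves, as Simpson's conjectures would lead one to expect. The curve $B$ may have positive genus, and unlike \cite{dJEG22} we make no claim about the moduli space in which the determinant is allowed to vary.
\end{rmk}

\section{The case of rank two}\label{sec:two}

We now prove Theorem~\ref{thm:main}~ii). Let $\bL$ be an irreducible rigid local system of rank $2$ on a smooth projective variety $X$, with torsion determinant and infinite monodromy. We put $\bH=\End^0(\bL)$. The statement depends only on $\pi_1(X)$. By taking hyperplane sections, or a product with $\P^1$, we may assume that $X$ is a surface.

\begin{lem}\label{lem:zd}
The projective monodromy group of $\bL$ is Zariski dense in $PGL_2(\C)$.
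\end{lem}
\begin{proof}
It is infinite. If it is not dense, its closure is the normalizer of a torus. Then $\bL$ is induced from a character $\chi$ on an \'etale double cover $X'$ with involution $\iota$, and $\chi/\iota^*\chi$ has infinite order. It follows that there is a non-zero $a\in H^1(X',\C)$ with $\iota^*a=-a$. The local systems induced from $\chi\exp(\tau a)$ form a non-constant family with constant determinant. This contradicts rigidity.
\end{proof}

We say that $\bL$ is \emph{fibred} if there is a surjection $f:X\to C$ with connected fibres onto a smooth projective curve such that $\bH$ is trivial on a general fibre. In the language of \cite{CS08}, this means that $\bL$ projectively factors through an orbicurve. The image $N$ of the fundamental group of a general fibre is normal in $\pi_1(X)$, and the quotient is the orbifold fundamental group $\pi^{\rm orb}$ of $f$, see \cite[Theorem~2.1]{LS18}. A Zariski dense subgroup of $PGL_2(\C)$ has no non-trivial finite normal subgroup. So $\bL$ is fibred as soon as $\bH$ has finite monodromy on a general fibre of some such $f$.

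The proof of the next lemma is close to an argument of Meng and Wu in rank $3$ \cite[Section~4]{MW26}.

\begin{lem}\label{lem:fibred}
If $\bL$ is fibred, then $H^1(X,\bH)=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:zd}, $\pi^{\rm orb}$ is a cocompact Fuchsian group, and $H^2(\pi^{\rm orb},\bH)=0$ by duality. So the deformations of the projective representation of $\pi^{\rm orb}$ are unobstructed. They lift to deformations of $\bL$ with constant determinant. Rigidity thus gives $H^1(\pi^{\rm orb},\bH)=0$.

By the inflation--restriction sequence for $N$, the group $H^1(X,\bH)$ embeds in $H^0(C^\circ,R^1f_*\C\otimes\bH)$. Here $C^\circ\subset C$ is the locus over which $f$ is smooth, and $\bH$ is viewed as an irreducible self-dual local system on $C^\circ$. If this group is non-zero, then $\bH$ and all its conjugates under ${\rm Aut}(\C)$ occur in the semi-simple local system $R^1f_*\C$. By \cite[Prop.~1.13]{Del87}, each conjugate underlies a polarized complex variation of Hodge structure, unique up to a shift, which after a shift is a direct summand of $R^1f_*\C$. It therefore has at most two non-zero Hodge numbers. If there were two, they would be equal by self-duality, which is impossible in rank $3$. So all the conjugates are unitary. The sum of their isotypic components in $R^1f_*\C$ is unitary, is defined over $\Q$ and contains an invariant lattice. Hence it has finite monodromy, contrary to Lemma~\ref{lem:zd}.
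\end{proof}

The remaining case uses only the density of the monodromy.

\begin{prop}\label{prop:nonfibred}
If $\bL$ is not fibred, then $H^1(X,\bH)=0$.
\end{prop}
\begin{proof}
We first reduce to the case of trivial determinant. Let $X'\to X$ be a finite Galois \'etale cover which trivializes $\det(\bL)$. Suppose that the pull-back of $\bL$ is fibred by $f':X'\to C'$, and let $g$ be in the Galois group. A general fibre of $f'\circ g$ cannot dominate $C'$. Otherwise its fundamental group, which acts trivially on $\bH$, would have an image of finite index in the orbifold group of $f'$. So the Galois group acts on $C'$, and $f'$ descends to a fibration of $X$ on whose general fibre $\bH$ has finite monodromy. This is excluded. As $H^1(X,\bH)\subset H^1(X',\bH)$, we may replace $X$ by $X'$.

By \cite[Theorem~1]{CS08}, a Zariski dense representation in $SL_2(\C)$ which is not fibred is integral and underlies a polarized complex variation of Hodge structure. So we may assume that the monodromy group $\Gamma$ of $\bL$ lies in $SL_2(\mathcal O_F)$ for a number field $F$, and the theorem applies to each conjugate $\bL^\sigma$, for $\sigma:F\to\C$. Either $\bL^\sigma$ is unitary, or it has Hodge numbers $(1,1)$ and a non-constant period map $\varphi_\sigma$ from the universal cover of $X$ to the unit disc $\mathbb D$. Let $\Sigma$ be the set of embeddings of the second kind. The infinite group $\Gamma$ is discrete in $\prod_\sigma SL_2(\C)$. Hence $\Sigma\neq\emptyset$, and $\Gamma$ acts properly discontinuously on $\mathbb D^\Sigma$. The holomorphic map $X\to\Gamma\backslash\mathbb D^\Sigma$ is generically finite: if its image were a curve, $\bL$ would have finite monodromy on a general fibre of its Stein factorization.

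For $\sigma\in\Sigma$, let $M_\sigma$ be the line bundle on $X$ defined by $\varphi_\sigma^*\Omega^1_{\mathbb D}$. Its first Chern class is represented by a positive multiple of the pull-back of the Poincar\'e form. So $M_\sigma$ is nef and not numerically trivial, $M_\sigma\cdot M_\sigma=0$, and the class $\Lambda=\sum_{\sigma\in\Sigma}c_1(M_\sigma)$ satisfies $\Lambda^2>0$. The dimension of $H^1(X,\bH)$ is the same for all conjugates. We may thus assume that $\bL=\bL^\sigma$ for some $\sigma\in\Sigma$, and we write $M$ and $\varphi$ for the corresponding line bundle and period map. By the Hodge index theorem, $M\cdot\Lambda\neq0$.

\begin{claim}\label{claim:neg}
If $D'\neq0$ is an effective divisor with $M\cdot D'=0$, then $\Lambda\cdot D'=0$ and $D'\cdot D'<0$.
\end{claim}
\begin{proof}
Since $M$ is nef, it has degree $0$ on the normalization $Q$ of each component of $D'$. So $\varphi$ is constant on the universal cover of $Q$. The image of $\pi_1(Q)$ in $\Gamma$ then fixes a point of $\mathbb D$, and is commutative. Thus every $\bL^\sigma|_Q$ is reducible. On a compact curve, a variation with Hodge numbers $(1,1)$ and non-constant period map has a stable Higgs bundle, so it is irreducible. Hence all the $\varphi_\sigma$ are constant along $Q$, and $\Lambda\cdot D'=0$. The Hodge index theorem gives $D'\cdot D'<0$.
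\end{proof}

The local system $\bH$ underlies a polarized real variation of Hodge structure of weight $0$. Its Hodge bundles of types $(1,-1)$, $(0,0)$, $(-1,1)$ are $M$, $\mathcal O_X$, $M^{-1}$, and its Higgs field is given, up to non-zero constants, by $\theta=d\varphi:M\to\Omega^1_X$. By Deligne's theorem \cite[Section~2]{Zuc79}, $H^1(X,\bH)$ is a real Hodge structure of weight $1$ whose Hodge components are computed by the graded pieces of the de Rham complex. By Hodge symmetry it suffices to show that
$$H^{1,0}=\mathbf H^1\big(M\to\Omega^1_X\to M^{-1}\otimes\Omega^2_X\big)\quad\text{and}\quad
H^{2,-1}=\mathbf H^1\big(0\to M\otimes\Omega^1_X\to\Omega^2_X\big)$$
vanish, the complexes being in degrees $0,1,2$. Let $D$ be the divisorial part of the zero scheme of $\theta$. The map $M(D)\to\Omega^1_X$ has isolated zeros, so $M(D)$ is the kernel of $\theta\wedge-$ on $\Omega^1_X$. Therefore
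$$H^{1,0}=H^0(D,M(D)|_D),\qquad H^{2,-1}=H^0(X,M^{\otimes2}(D)).$$

As $d\varphi$ vanishes along $D$, the bundle $M$ has degree $0$ on each component of $D$. We have $H^0(D',M^{\otimes j}(D')|_{D'})=0$ for all $j$ and all $0\le D'\le D$, by induction on $D'$. Indeed, if $D'\neq0$, Claim~\ref{claim:neg} provides a component $Q$ of $D'$ with $D'\cdot Q<0$, and we use the exact sequence
$$0\to M^{\otimes j}(D'-Q)|_{D'-Q}\to M^{\otimes j}(D')|_{D'}\to M^{\otimes j}(D')|_Q\to0.$$
It follows that $H^{1,0}=0$ and $H^{2,-1}=H^0(X,M^{\otimes2})$. The divisor $D'$ of a non-zero section of $M^{\otimes2}$ would be non-zero, with $M\cdot D'=0$ and $\Lambda\cdot D'=2M\cdot\Lambda\neq0$. This contradicts Claim~\ref{claim:neg}. Hence $H^{2,-1}=0$.
\end{proof}

Lemma~\ref{lem:fibred} and Proposition~\ref{prop:nonfibred} prove Theorem~\ref{thm:main}~ii).

\end{document}
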